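\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ls}{\ell_{\mathrm{s}}}
\newcommand{\lns}{\ell_{\mathrm{ns}}}

\title[Infinite-dimensional Chow groups of Chow varieties]{The range of infinite-dimensional Chow groups of Chow varieties of space curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

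\begin{document}

\begin{abstract}
Let $X_d$ be the Chow variety of curves of degree $d$ in $\PP^3$.
Chen and Hu showed that, for $d\geq13$, the algebraically trivial classes in $\CH_q(X_d)_\Q$ form a space of uncountable dimension when $q=4d-37$.
We prove this for every $q$ from $4d-37$ to $15+\dim X_{d-13}$.
For all large $d$, we also prove it for $q=15$ and for every $q$ from $35$ to $15+\dim X_{d-13}$.
The value $15$ is optimal: for $q\leq14$, the group $\CH_q(X_d)_\Q$ is finite-dimensional in every degree.
In particular, the cycle class map is not injective throughout the asserted stable range $q\leq d$; an explicit counterexample is $\CH_{15}(X_{104})_\Q$.
We obtain corresponding intervals of nonzero odd Betti numbers.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$, and varieties are allowed to be reducible.
Homology is singular homology, with rational coefficients unless indicated, and $b_k$ is the $k$-th Betti number.
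For a projective variety $X$, let $\CH_q(X)_\Q$ be the rational Chow group of $q$-dimensional cycles, and let
$$
\Alg_q(X)=\CH_q(X)_{\mathrm{alg}}\otimes_{\mathbb Z}\Q
$$
be its subspace of algebraically trivial classes.
This subspace lies in the kernel of the cycle class map.

Let $X_d=C_{1,d}(\PP^3)$ be the Chow variety of effective one-cycles of degree $d$ in $\PP^3$, with $X_0$ a point.
By Eisenbud--Harris~\cite{EH},
\begin{equation}\label{eq:dim}
\dim X_n=4n\quad(0\leq n\leq3),\qquad
\dim X_n=4n+\binom{n-2}{2}\quad(n\geq3).
\end{equation}

Hu conjectured that the Chow groups of Chow varieties of projective space agree with their even homology~\cite[Conj.~4.9]{Hu}.
With rational coefficients, this is asserted for $q\leq d$ in~\cite[Cor.~2.4]{ChenHuChow}.
Chen and Hu then disproved the general conjecture.
For $d\geq13$, they showed that $\Alg_{4d-37}(X_d)$ has uncountable dimension and that $b_{8d-37}(X_d)\geq2$~\cite[Thms.~1.1 and~1.2]{ChenHu}.
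This gives one cycle dimension in each degree, always larger than $d$.
They left open the smallest cycle dimension in which the phenomenon can occur.

We determine that dimension, and we show that the phenomenon occurs in almost all dimensions.
Set
$$
Q_d=15+\dim X_{d-13}\qquad(d\geq13).
$$

\begin{theorem}\label{thm:chow}
There is an integer $d_0$ such that $\Alg_q(X_d)$ has uncountable dimension in each of the following cases:
\begin{enumerate}
\item $d\geq13$ and $4d-37\leq q\leq Q_d$;
\item $d\geq d_0$, and either $q\in\{15,19,23,27,31,32\}$ or $35\leq q\leq Q_d$;
\item $d=104$ and $q=15$.
\end{enumerate}
\end{theorem}

For $d\geq15$ one has $Q_d=\dim X_d-(13d-80)$, while $\dim X_d\sim d^2/2$.
The proportion of cycle dimensions covered by the theorem therefore tends to $1$.
For $d=24$, part~(1) replaces the value $q=59$ of~\cite{ChenHu} by the interval $59\leq q\leq95$.

Our second result shows that $15$ cannot be lowered in any degree.

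\begin{theorem}\label{thm:low}
For all $d\geq1$ and $q\leq14$, the vector space $\CH_q(X_d)_\Q$ is finite-dimensional, and $\Alg_q(X_d)=0$.
\end{theorem}

The classes in Theorem~\ref{thm:chow} are detected by odd homology.
Write $h^{a,b}$ for the Hodge numbers of a mixed Hodge structure.

\begin{theorem}\label{thm:odd}
If $d\geq13$, then $b_k(X_d)\geq2$ for every odd $k$ with $8d-37\leq k\leq2Q_d+37$.
For all sufficiently large $d$, the same holds for every odd $k$ with $4d+31\leq k\leq2Q_d+37$, and
$$
h^{4d,15}\bigl(H^{4d+15}(X_d)\bigr)\geq1 .
$$
\end{theorem}

\begin{corollary}\label{cor:stable}
For $d=104$ and for every $d\geq d_0$, the cycle class map $\CH_{15}(X_d)_\Q\to H_{30}(X_d)$ has a kernel of uncountable dimension.
Thus \cite[Cor.~2.4]{ChenHuChow} is false.
It remains false if the range $q\leq d$ is replaced by $q\leq\varphi(d)$ for any function $\varphi$ that is unbounded above.
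\end{corollary}

The cited assertion is used in the proof of~\cite[Cor.~1.6]{ChenHu}.
It is not used for the main theorems of that paper, or for anything that we take from it.

Some cases remain undecided.
For large $d$, these are the fourteen values $16\leq q\leq34$ missing from Theorem~\ref{thm:chow}(2), and the values $q>Q_d$.
We give no explicit $d_0$, and we do not determine whether $13$ is the smallest possible degree.

From~\cite{ChenHu} we take the principle that a canonical form on a universal Picard variety is detected on $X_d$ by its extremal Hodge type.
We also take from there the use of the Farkas--Popa divisor in genus $10$.
Two further constructions are needed.
First, the value $q=15$ requires a canonical form in genus $d-3$.
Results on Kodaira dimension, such as~\cite{FV}, provide only pluricanonical forms.
We write down a form on a boundary stratum of curves with many genus-$10$ tails.
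We lift it by Kawamata--Viehweg vanishing, using the positivity of the admissible canonical bundle of Zhang and Yuan.
Second, to obtain intervals of values of $q$, we add a plane curve to the space curve.
Outside a set of large codimension the union cannot be smoothed, and this allows us to cut the family by hyperplanes.

Section~\ref{sec:corr} recalls the detection method.
Section~\ref{sec:forms} constructs the forms, and Section~\ref{sec:components} treats the components of $X_d$.
Section~\ref{sec:low} proves Theorem~\ref{thm:low}, where $15$ appears as the dimension of $\operatorname{PGL}_4$.
The remaining statements are proved in Section~\ref{sec:applications}.

\section{Hodge types and cycle correspondences}\label{sec:corr}

The arguments of this section are those of~\cite[Sec.~2]{ChenHu}, arranged so that they apply to subvarieties of a component.

\begin{lemma}\label{lem:type}
Let $Y$ be smooth and projective, and let $\xi\in H_{2q+m}(Y,\C)$ have Hodge type $(-q,-q-m)$.
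Let $U'\subset U\subset Y$ be open subsets with $\dim(U\setminus U')<q+m$.
If $\xi$ is nonzero in the Borel--Moore homology of $U$, then it is nonzero in that of $U'$.
\end{lemma}

\begin{proof}
All Hodge indices of $H^{\mathrm{BM}}_*(U\setminus U')$ are greater than $-q-m$~\cite[Sec.~8]{Deligne}.
The claim follows from strictness in the localization sequence.
\end{proof}

We use the following version of the Bloch--Srinivas argument~\cite{BlochSrinivas}.

\begin{lemma}[{\cite[Lem.~2.2]{ChenHu}}]\label{lem:spread}
Let $B$ be smooth, connected and projective of dimension $m$, let $X$ be projective, and let $\Phi$ be an $(m+q)$-cycle on $B\times X$.
Suppose that, over a nonempty open set where $\Phi$ is flat, its fibres take only countably many values in $\CH_q(X)_\Q$.
Then $\Phi=B\times Z+\Phi'$ in $\CH_{m+q}(B\times X)_\Q$, where $\Phi'$ is supported over a proper closed subset of $B$.
\end{lemma}

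\begin{proposition}\label{prop:detect}
Let $B$ and $X$ be as in Lemma~\ref{lem:spread}, with $m>0$, and let $\omega\in H^0(B,\Omega^m_B)$.
Let $f:Y\to B$ and $j:Y\to X$ be morphisms from a smooth projective variety, and let $Y'\subset Y$ be an irreducible subvariety of dimension $m+q$.
If $j_*(f^*\omega\cap[Y'])\neq0$, then $\Alg_q(X)$ has uncountable dimension, and
$$
h^{q+m,q}\bigl(H^{2q+m}(X)\bigr)\geq1,\qquad b_{2q+m}(X)\geq2.
$$
\end{proposition}

\begin{proof}
The correspondence $\Phi=(f,j)_*[Y']$ does not annihilate $\omega$.
A cycle $B\times Z$ annihilates $\omega$ for degree reasons.
So does a cycle supported over a proper closed subset of $B$, since $\omega$ pulls back to zero on a resolution of its support.
By Lemma~\ref{lem:spread}, the fibres of $\Phi$ take uncountably many values.
Their differences lie in $\Alg_q(X)$, which proves the first assertion.
The class $j_*(f^*\omega\cap[Y'])$ has type $(-q,-q-m)$, so duality and Hodge symmetry give the inequalities.
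\end{proof}

\section{Canonical forms in large genus}\label{sec:forms}

Let $\Mb_{g,n}$ be the stack of stable pointed curves and $\overline M_{g,n}$ its coarse space.
We use the standard classes $\lambda$, $\psi_i$, $\delta_i=[\Delta_i]$ and the total boundary class $\delta$.
The canonical class of the stack is $K=13\lambda+\sum\psi_i-2\delta$.
The class $\kappa=12\lambda-\delta$ is ample on $\overline M_g$~\cite{CornalbaHarris}.
Let $P_{g,e}$ be the relative Picard variety of degree $e$ over the locus of smooth genus-$g$ curves without automorphisms.
Its dimension is $4g-3$.

\begin{proposition}\label{prop:forms}
There is an integer $g_0$ with the following property.
If $g=10$, $g=101$, or $g\geq g_0$, then for every $e$ a smooth projective model of $P_{g,e}$ carries a nonzero regular $(4g-3)$-form.
\end{proposition}

The case $g=10$ is~\cite[Prop.~3.2]{ChenHu}.
The rest of this section treats the other cases.

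\subsection{Lifting a form from a stratum}

A \emph{b-divisor} on a normal projective variety $X$ will mean a $\Q$-Cartier $\Q$-divisor on a projective birational model, identified with its pullbacks.
For a prime divisor $v$ over $X$ and a nonzero rational top form $\Omega$, set
$$
a_v(\Omega)=1+\ord_v\Omega.
$$
Extend $a_v$ homogeneously to nonnegative multiples of the valuation $v$.
It is then unchanged when $v$ is extended to a finite extension of the function field.
If $v$ is a prime divisor over a product, with restrictions $v_i$ to the factors, then
\begin{equation}\label{eq:product}
a_v(\Omega_1\boxtimes\dots\boxtimes\Omega_n)\geq\sum_i a_{v_i}(\Omega_i),
\end{equation}
strictly if all $v_i$ are trivial.
Indeed, realize the nontrivial $v_i$ as divisors on smooth models.
The difference of the two sides is a log discrepancy for the resulting normal crossing pair on the product.

For a form twisted by a rational section $e$ of a line bundle, set $a_v(\Omega\otimes e)=a_v(\Omega)+v(\dv e)$.
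Our stacks have trivial generic stabilizer, and their line bundles are regarded as $\Q$-line bundles on the coarse spaces.
A twisted form with $a_v>0$ for all $v$ is regular on the stack, as one sees on an \'etale chart.

The next lemma is a form of the standard method of lifting sections from a log canonical centre; compare~\cite[Chaps.~9 and~10]{Lazarsfeld}.

\begin{lemma}\label{lem:lift}
Let $Z\subset X$ be an irreducible subvariety of codimension $k\geq1$ that meets the smooth locus.
Let $D$ be an effective $\Q$-Cartier divisor which, \'etale locally at the generic point of $Z$, is defined by $t_1\cdots t_k$ for regular parameters $t_i$.
Let $L$ be a b-divisor which is zero over a neighbourhood of that point, and which is the sum of an ample $\Q$-divisor on $X$ and a nef b-divisor.

Let $\widetilde Z$ be a Galois cover of an open subset of $Z$ on which the branches of $D$ are ordered.
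Let $\zeta\neq0$ be a rational top form on $\widetilde Z$ on which the Galois group acts by the sign of the permutation of the branches.
Assume that
$$
a_w(\zeta)+w(L)>0\quad\text{for every prime divisor $w$ over $\widetilde Z$}.
$$
Then $\zeta$ is the iterated residue of a rational top form $\Omega$ on $X$ such that $a_v(\Omega)+v(L+D)>0$ for every prime divisor $v$ over $X$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the exceptional Cartier divisor of the blow-up of $Z$, and let $E$ be its component dominating $Z$.
For small rational $\eta>0$, the b-divisor
$$
L_\eta=L+\eta(D-k\mathcal E)
$$
is nef and big, and its coefficient along $E$ is zero.
Choose a smooth projective model $Y$ on which $L$, $D$ and $\mathcal E$ are divisors whose total support has simple normal crossings.
Kawamata--Viehweg vanishing gives $H^1(Y,K_Y+\lceil L_\eta\rceil)=0$.
Hence the residue map
$$
H^0(Y,K_Y+E+\lceil L_\eta\rceil)\longrightarrow H^0(E,K_E+\lceil L_\eta|_E\rceil)
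$$
is surjective.
A form $\xi$ lies in the target exactly when $a_P(\xi)+P(L_\eta)>0$ for all prime divisors $P\subset E$.

The pullback of $E$ to $\widetilde Z$ is birational to $\widetilde Z\times\PP^{k-1}$.
By the sign condition,
$$
\xi=\zeta\wedge d\log(t_2/t_1)\wedge\dots\wedge d\log(t_k/t_1)
$$
descends to $E$.
If the valuation $P$ is nontrivial on $\C(Z)$, then~\eqref{eq:product} and the hypothesis give $a_P(\xi)+P(L)>0$.
If it is trivial on $\C(Z)$, then $P(L)=0$, $a_P(\xi)\geq0$ and $P(D-k\mathcal E)\geq0$.
In this case $a_P(\xi)$ can vanish only if $P$ is centred in a coordinate hyperplane, and then $P(D-k\mathcal E)>0$.
Only finitely many $P$ lie in the divisors involved, so $\xi$ belongs to the target for small $\eta$.

Let $\Omega$ be a lift of $\xi$.
We have $L_\eta\leq L+D$, and $D$ has coefficient $k$ along $E$.
Thus the required inequality holds for all prime divisors on $Y$.
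It then holds for all $v$, since $L+D$ has simple normal crossing support.
\end{proof}

\subsection{Metric graphs and positivity}

An \emph{arc} is a morphism from $\operatorname{Spec}\C[[t]]$.
An arc in $\Mb_{g,n}$ with smooth generic fibre has a dual graph $\Gamma$.
Its vertices $x$ carry genera $g_x$, and a node with equation $zz'=t^l$ gives an edge of length $l$.
A prime divisor $v$ over $\overline M_{g,n}$ defines a graph $\Gamma_v$ by means of a general transversal arc.
Here lengths are divided by the degree of the base change used to lift the arc to the stack.

Write $\ell=\ls+\lns$ for the total length, split into separating and nonseparating edges.
Let $r(x,y)$ be the effective resistance.
Two points of a bridgeless graph are joined by two edge-disjoint paths, so
\begin{equation}\label{eq:resistance}
r(x,y)\leq\ls+\tfrac14\lns.
\end{equation}
Following Zhang~\cite{Zhang}, set
\begin{gather*}
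K_\Gamma=\sum_x(2g_x-2+\operatorname{val}x)[x],\qquad
\mu_\Gamma=\frac1g\Bigl(\sum_xg_x[x]+\sum_e\frac{dx|_e}{\ell_e+R_e}\Bigr),\\
\varepsilon(\Gamma)=\iint r(x,y)\,dK_\Gamma(x)\,d\mu_\Gamma(y).
\end{gather*}
Here $R_e$ is the resistance between the ends of $e$ in $\Gamma\setminus e$, and markings are not counted in the valence.
The two measures have masses $2g-2$ and $1$.

Suppose that $\Gamma$ is a union of two subgraphs meeting in one point, and give each of them the genus of the other at that point.
Then $\varepsilon$ is additive, because resistance is.
A bridge separating genera $i$ and $g-i$ contributes $4i(g-i)/g-1$ per unit length.

The Green function $g_\mu$ of $\mu_\Gamma$ is a positive semidefinite kernel.
With $u(x)=g_\mu(x,x)$, one has $r(x,y)=u(x)+u(y)-2g_\mu(x,y)$.
Consequently
\begin{equation}\label{eq:green}
\sum_{i,j=1}^k r(x_i,x_j)\leq2k\sum_{i=1}^ku(x_i).
\end{equation}

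We use adelic line bundles in the sense of Yuan--Zhang~\cite{YZ}.
These are limits of $\Q$-line bundles on compactifications of a quasi-projective variety, with errors bounded by arbitrarily small multiples of the boundary.
Fix a normal finite Galois cover $S\to\overline M_g$ carrying a family of stable curves, where $g\geq2$.
We need three known results.
\begin{itemize}
\item[(Y1)] On the total space of the smooth part of the family, the admissible canonical bundle $\overline\omega_a$ is nef and big~\cite[Thm.~1.3]{Yuan}.
It is $\psi$ minus an adelic divisor of order $u(x)$ along an arc, where $x\in\Gamma$ is the reduction of the marked point~\cite{Zhang}, \cite[Sec.~1.3]{Yuan}.
\item[(Y2)] The Deligne pairing satisfies
$$
\kappa-\overline E=\langle\overline\omega_a,\overline\omega_a\rangle
=\frac{1}{16g(g-1)^3}\langle\iota^*\overline\Theta,\iota^*\overline\Theta\rangle,
$$
where $\overline E$ has order $\varepsilon(\Gamma)$ along an arc~\cite[Secs.~1.3, 1.4 and~2.3]{Yuan}.
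Here $\iota(x)=(2g-2)x-\omega$ maps to the Jacobian, and $\overline\Theta$ is the invariant adelic extension of the symmetric rigidified bundle defining twice the principal polarization.
\item[(Y3)] The bundle $\overline\Theta$ is nef on any principally polarized abelian scheme.
Deligne pairings for flat projective morphisms over a normal base preserve nefness~\cite[Thms.~6.1.1 and~4.1.3]{YZ}.
\end{itemize}

\begin{lemma}\label{lem:G}
For $h\geq3$, there is an effective $\Q$-divisor $G$ on $\overline M_{h,1}$ such that $\psi-G$ is ample and $G$ has order at least $u(x)$ along every arc with smooth generic fibre.
\end{lemma}

\begin{proof}
Let $A$ be a sufficiently small ample $\Q$-divisor on $\overline M_{h,1}$.
By (Y1) and~\cite[Thm.~5.2.2]{YZ}, a multiple of $\overline\omega_a-A$ has a nonzero effective section.
Take its divisor as a section of that multiple of $\psi-A$, divide by the multiple, and average over the Galois group.
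\end{proof}

From now on let $g>100$, and set
$$
\tau=\frac{35}{12\,(39-400/g)},\qquad
b(\Gamma)=\frac{\ell}{12}+\tau\,\varepsilon(\Gamma),\qquad
b^+(\Gamma)=b(\Gamma)+\frac{\lns}{16}.
$$
Then $0<\tau<1/12$, and $40\tau\leq3$ for $g\geq3600$.
Let $b_i$ be the value of $b$ on a bridge of length one separating genera $i$ and $g-i$.
The choice of $\tau$ gives
\begin{equation}\label{eq:bi}
b_i=\Bigl(\frac1{12}-\tau\Bigr)+\frac{4\tau i(g-i)}{g}>0,\qquad b_{10}=3,\qquad b_{10j}\leq3j.
\end{equation}

\begin{lemma}\label{lem:B}
There is a b-divisor $\mathbf B$ on $\overline M_g$ such that:
\begin{enumerate}
\item $\lambda-\mathbf B$ is the sum of an ample class on $\overline M_g$ and a nef class;
\item over the locus of compact type, $\mathbf B$ is the pullback of $\sum_{i\geq1}b_i\Delta_i$;
\item $|\ord_\gamma\mathbf B-b(\Gamma)|\leq\lns/16$ for every arc $\gamma$ with smooth generic fibre and graph $\Gamma$.
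\end{enumerate}
\end{lemma}

\begin{proof}
Over the compact type locus $S^{\mathrm{ct}}$, the Jacobian is an abelian scheme.
The morphism $\iota$ extends there, after twisting by components of the fibres.
By (Y3), the last expression in (Y2) defines a nef adelic bundle $\overline N$ on $S^{\mathrm{ct}}$.
Thus $\overline E$ comes from an adelic divisor on $S^{\mathrm{ct}}$ representing $\kappa-\overline N$.
Evaluating on arcs shows that its underlying divisor is $\sum_{i\geq1}(4i(g-i)/g-1)\Delta_i$.
With $A=\frac12(\frac1{12}-\tau)\kappa$, we have
$$
\lambda-\tfrac1{12}\delta-\tau\overline E=A+(A+\tau\overline N).
$$

We claim that $A+\tau\overline N$ is a limit of nef bundles on compactifications of $S^{\mathrm{ct}}$.
By the definition of nefness, there is an adelic bundle $\overline N'$ such that $\overline N+\overline N'/n$ is such a limit for every $n$.
Up to a bounded multiple of $\Delta_0$, the bundle $\overline N'$ is given by a divisor $N'$ on a blow-up of $S$ with centre over $\Delta_0$.
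Subtract from $A$ any sufficiently small positive multiple of the exceptional divisor.
The result is ample on the blow-up, and remains so after subtracting $\tau N'/n$ for large $n$.
This proves the claim.

Choose a nef approximation with error at most $\Delta_0/16$, and average it over the Galois group.
The corresponding approximation of $\delta/12+\tau\overline E$ is the required $\mathbf B$.
\end{proof}

\subsection{A form on the genus-$10$ tails}

For a graph arising from $\Mb_{10,1}$, compute $b^+$ after adding genus $g-10$ at the marked vertex.

\begin{lemma}\label{lem:tail}
There is a nonzero $s\in H^0(\Mb_{10,1},K+\lambda+3\psi)$ such that $a_v(s)>b^+(\Gamma_v)$ for every prime divisor $v$ over $\overline M_{10,1}$.
\end{lemma}

\begin{proof}
By~\cite[Thm.~1.6]{FP}, the reduced divisor $\mathscr K\subset\Mb_{10}$ of curves on $K3$ surfaces has class $7\lambda-\delta_0-\sum_{i\geq1}\beta_i\delta_i$, with all $\beta_i\geq5$.
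The Picard group of the stack is torsion-free~\cite{AC}.
Hence there is a section $f$ of $7\lambda$ with divisor $\mathscr K+\Delta_0+\sum\beta_i\Delta_i$.
We form an analogue of the second Rankin--Cohen bracket of $f$ with itself.

Consider stable one-pointed curves with a formal coordinate $z$ at the marking.
Regluing along $-z^{n+1}\partial_z$ defines vector fields tangent to the boundary.
They lift to first-order operators $L_n$ on all powers of the Hodge line bundle.
These satisfy the Leibniz rule and
$$
[L_m,L_n]=(m-n)L_{m+n}+\frac{c}{12}(m^3-m)\delta_{m+n,0},
$$
with $c=2j$ on $j\lambda$.
This is Virasoro uniformization~\cite{ADKP,BeilinsonSchechtman,TUY}.
For stable curves see also~\cite{DGT}; the auxiliary markings required there on the other components can be added locally and play no role.

Since $f$ is independent of the marking and the coordinate, $L_nf=0$ for $n\geq-1$.
With $c=14$, set
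$$
s=(5c+22)(L_{-2}f)^2-c\,f\,(5L_{-2}^2f-3L_{-4}f).
$$
The commutation relations give
\begin{align*}
L_1L_{-2}f&=0,& L_1L_{-2}^2f&=3L_{-3}f,& L_1L_{-4}f&=5L_{-3}f,\\
L_2L_{-2}f&=\tfrac c2f,& L_2L_{-2}^2f&=(8+c)L_{-2}f,& L_2L_{-4}f&=6L_{-2}f.
\end{align*}
It follows that $L_1s=L_2s=0$, so $L_ns=0$ for all $n>0$.
Also $L_0s=4s$.
Therefore $s$ descends to a section of $14\lambda+4\psi$ on $\Mb_{10,1}$.

At a general point of $\mathscr K$, the differential $df$ is a nonzero quadratic differential on the curve.
Up to a nonzero constant, $L_{-2}f$ is its value at the marking.
There $s=(5c+22)(L_{-2}f)^2$, so $s\neq0$.

The $L_n$ do not lower orders of vanishing along the boundary.
Thus $s$ vanishes to order at least $2$ on the nonseparating boundary, and at least $10$ on each separating divisor.
It is therefore a section of $K+\lambda+3\psi$ that vanishes to order at least $8$ on the separating divisors.
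Let $\alpha(v)>0$ be the log discrepancy of $v$ over the smooth stack.
The boundary has normal crossings, so $\alpha(v)\geq\ell$.
We have shown that
$$
a_v(s)\geq\alpha(v)+8\ls.
$$

Let $p$ be the marked vertex.
The positive measure $K_\Gamma\times\mu_\Gamma$ has total mass $2g-2$, of which at least $2(g-10)^2/g$ lies at $(p,p)$.
The remaining mass is at most $38$.
By~\eqref{eq:resistance},
$$
b^+(\Gamma_v)\leq\frac{\ell}{12}+\frac{38}{12}\Bigl(\ls+\frac{\lns}4\Bigr)+\frac{\lns}{16}
=\frac{13}{4}\ls+\frac{15}{16}\lns.
$$
Hence $a_v(s)-b^+(\Gamma_v)\geq\alpha(v)/16>0$.
\end{proof}

\subsection{A form on the central component}

Write $g=h+10k$.
For a graph arising from $\Mb_{h,k}$, compute $b^+$ after adding genus $10$ at each marking.

\begin{lemma}\label{lem:centre}
Suppose that $3\leq h\leq12$ and $k$ is sufficiently large, or that $(h,k)=(1,10)$.
Then $K+\lambda+3\sum\psi_i$ has a nonzero rational section $\sigma$ on $\Mb_{h,k}$, alternating under $\mathfrak S_k$, such that $a_v(\sigma)>b^+(\Gamma_v)$ for every prime divisor $v$ over $\overline M_{h,k}$.
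\end{lemma}

\begin{proof}
Let $\omega_i$ be the pullback of $\psi$ by the map to $\Mb_{h,1}$ that retains the $i$-th marking.
Let $\Gamma_0$ be the genus-$h$ graph obtained from $\Gamma_v$ by contracting its rational tails.
Let $\ell_0$ be its length, and let $x_i\in\Gamma_0$ be the image of the $i$-th marking.
Let $\Gamma_1$ be $\Gamma_0$ with genus $10$ added at each $x_i$.

An edge of a rational tail with $j$ markings beyond it contributes at most $3j$ per unit length to $b^+$, by~\eqref{eq:bi}.
It contributes exactly $3j$ per unit length to the order of the boundary divisor $3\sum(\psi_i-\omega_i)$.
So it suffices to find an alternating rational section $\sigma$ of $K+\lambda+3\sum\omega_i$ with
\begin{equation}\label{eq:centre}
a_v(\sigma)>b^+(\Gamma_1).
\end{equation}

Suppose first that $3\leq h\leq12$ and $g\geq3600$.
We have
$$
K_{\Gamma_1}=K_{\Gamma_0}+20\sum[x_i],\qquad g\mu_{\Gamma_1}=h\mu_{\Gamma_0}+10\sum[x_i].
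$$
In $K_{\Gamma_1}\times\mu_{\Gamma_1}$, the terms other than the product of the two sums have mass $2g-2-2(g-h)^2/g\leq4h$.
Applying~\eqref{eq:green} on $\Gamma_0$ gives
$$
\varepsilon(\Gamma_1)\leq\frac{200}{g}\sum_{i,j}r(x_i,x_j)+4h\ell_0\leq40\sum_iu(x_i)+4h\ell_0.
$$
Since $40\tau\leq3$, it follows that
\begin{equation}\label{eq:centre-bound}
b^+(\Gamma_1)\leq3\sum_iu(x_i)+h\ell_0.
\end{equation}

Take $G$ from Lemma~\ref{lem:G}, and set $W=\psi-G$.
Fix a general curve $C$ of genus $h$, and a sum $D$ of $3h-3$ effective divisors on $\overline M_h$ meeting transversally at $[C]$.
These choices are independent of $k$.
Let $X$ be the normalized main component of the $k$-fold fibre product of $\overline M_{h,1}$ over $\overline M_h$.
It is finite over $(\overline M_{h,1})^k$.
Therefore the class
$$
L=\sum_{i=1}^k\operatorname{pr}_i^*\Bigl(3W+\frac1k(\lambda-h\delta-D)\Bigr)
$$
is ample on $X$ for large $k$.

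By Riemann--Roch, there is a nonzero $\phi\in H^0(C,K_C+\lceil3W|_C\rceil)$.
Trivialize the line bundles at the generic point of the fibre $Z=C^k$, and apply Lemma~\ref{lem:lift} to $\zeta=\phi^{\boxtimes k}$.
We obtain a rational section $\sigma$ of $K+\lambda+3\sum\omega_i$ with
$$
a_v(\sigma)>3\sum_iv(\operatorname{pr}_i^*G)+h\ell_0\geq3\sum_iu(x_i)+h\ell_0.
$$
Antisymmetrizing preserves this inequality.
The result is nonzero because the top form $\zeta$ is already alternating.
Now~\eqref{eq:centre-bound} gives~\eqref{eq:centre}.

Finally, let $(h,k)=(1,10)$, so that $g=101$ and $\omega_i=\lambda$.
Write the elliptic curve as $\C/(\mathbb Z+\mathbb Z\rho)$, with markings $z_1=0,z_2,\dots,z_{10}$.
Let $\Delta$ be the discriminant cusp form and $E_6$ the Eisenstein series of weight $6$.
Since $\Delta^3E_6$ has weight $42=2+9+31$,
$$
\sigma=\Delta(\rho)^3E_6(\rho)\,d\rho\wedge dz_2\wedge\dots\wedge dz_{10}\otimes(dz)^{\otimes31}
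$$
is an alternating section of $K+31\lambda$.
It is regular, and it vanishes to order $2$ on the nonseparating boundary.
Thus $a_v(\sigma)\geq\alpha(v)+2\ell_0$, where the log discrepancy $\alpha(v)$ is positive and at least $\ell_0$.
This proves~\eqref{eq:centre} if $\ell_0=0$.

If $\ell_0>0$, then $\Gamma_0$ is a circle.
The kernel $\ell_0/6-r(x,y)$ is positive semidefinite and has mean zero in each variable.
Hence $\varepsilon(\Gamma_1)\leq200\ell_0/6$, and
$$
b^+(\Gamma_1)\leq\Bigl(\frac{103}{36}+\frac1{16}\Bigr)\ell_0<3\ell_0\leq a_v(\sigma).\qedhere
$$
\end{proof}

\subsection{Gluing the forms}

\begin{proof}[Proof of Proposition~\ref{prop:forms}]
Let $g=h+10k$ be as in Lemma~\ref{lem:centre}.
This includes $g=101$ and all large $g$.
Let $Z\subset\overline M_g$ be the image of the gluing map from
$$
\widetilde Z=\Mb_{h,k}\times(\Mb_{10,1})^k.
$$
This map is generically Galois onto $Z$, with group $\mathfrak S_k$.
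The general curve in $Z$ has no automorphisms.
There $\Delta_{10}$ is given by $t_1\cdots t_k=0$, where the $t_i$ smooth the $k$ nodes.

Let $\psi_i'$ be the cotangent class on the $i$-th tail.
The conormal bundle of the $i$-th branch is $\psi_i+\psi_i'$.
Hence
$$
\zeta=\sigma\boxtimes s\boxtimes\dots\boxtimes s,
$$
which is a rational section of $K_{\widetilde Z}+\lambda+3\sum(\psi_i+\psi_i')$, is generically a top form with values in $\lambda-3\delta_{10}$.
Each factor $\Mb_{10,1}$ has even dimension $28$ and a Hodge bundle of even rank.
Permuting these factors introduces no sign, so $\zeta$ is alternating.

We apply Lemma~\ref{lem:lift} with $D=\Delta_{10}$ and
$$
L=(\lambda-3\delta_{10})-(\mathbf B-3\Delta_{10}),
$$
trivializing the first summand at the generic point of $Z$.
The conditions on $L$ hold by Lemma~\ref{lem:B} and $b_{10}=3$.
Let $w$ be a prime divisor over $\widetilde Z$, and let $\gamma$ be a general transversal arc.
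In a chart of $\Mb_g$ at the centre of $\gamma$, let $t_1,\dots,t_k$ smooth the $k$ nodes that persist along $\gamma$.
Set $\mathbf B'=\mathbf B-3\sum\dv t_i$.
The inequality to be checked is $a_w(\zeta)>\ord_\gamma\mathbf B'$.

Perturb $\gamma$ to an arc $\gamma_n$ by setting $t_i=t^n$.
The generic fibre of $\gamma_n$ is smooth.
Its graph consists of the graphs $\Gamma^{(0)},\dots,\Gamma^{(k)}$ of the $k+1$ factors, joined by $k$ bridges of length $n$ and type $10$.
The b-divisor $\mathbf B'$ is zero near the generic point of $\gamma$, so it has the same order along $\gamma$ and $\gamma_n$ for large $n$.
Additivity and Lemma~\ref{lem:B}(3) give
$$
\ord_\gamma\mathbf B'=\ord_{\gamma_n}\mathbf B-3kn\leq\sum_{i=0}^kb^+(\Gamma^{(i)})<a_w(\zeta).
$$
The last step uses~\eqref{eq:product} and Lemmas~\ref{lem:tail} and~\ref{lem:centre}.

Lemma~\ref{lem:lift} now yields a nonzero rational section $\Omega$ of $K+\lambda$ on $\Mb_g$ with $a_v(\Omega)>v(\mathbf B-\Delta_{10})$ for all $v$.
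The right side is nonnegative by Lemma~\ref{lem:B}(3) and~\eqref{eq:bi}.
Thus $\Omega$ is regular on $\Mb_g$.

The canonical bundle of $P_{g,e}$ is the pullback of $K+\lambda$, so $\Omega$ defines a nonzero top form on $P_{g,e}$.
Integration along the fibres identifies its $L^2$ norm with that of $\Omega$ for the Hodge metric on $\lambda$, up to a constant.
Near the boundary, this metric grows at most like a power of the logarithms of the smoothing parameters.
The norm is therefore finite.
A square-integrable holomorphic top form extends regularly to every smooth projective model.
\end{proof}

\section{A space curve together with a plane curve}\label{sec:components}

\subsection{Nonspecial curves}

Let $g\geq3$ and $e\geq g+3$.
Let $V\subset X_e$ be the set of smooth connected curves $C$ of genus $g$ without automorphisms such that $H^1(C,\mathcal O_C(1))=0$.
No such curve is planar.
For $g=10$, the following lemma is essentially~\cite[Prop.~4.2]{ChenHu}.

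\begin{lemma}\label{lem:V}
The set $V$ is open in $X_e$ and irreducible of dimension $4e$.
The map $C\mapsto(C,\mathcal O_C(1))$ from $V$ to $P_{g,e}$ is dominant.
\end{lemma}

\begin{proof}
A general line bundle of degree $e$ is nonspecial and very ample, by Halphen's theorem~\cite[Chap.~IV, Sec.~6]{Hartshorne}.
Its embeddings in $\PP^3$ form a nonempty open subset of a projective space of dimension $4(e-g+1)-1$.
This gives irreducibility, dominance and the dimension.

Normalize the total space of a one-parameter family of cycles specializing to $C\in V$.
The special fibre is reduced and maps finitely and birationally to $C$, so it equals $C$.
The general member is therefore a smooth embedded curve, and it lies in $V$ by semicontinuity.
Thus the constructible set $V$ is open.
\end{proof}

\subsection{Obstructions to smoothing}

For $a\geq4$, let $\Pi_a$ be the variety of pairs $(H,F)$, where $H\subset\PP^3$ is a plane and $F\subset H$ is a curve of degree $a$.
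It is a projective bundle over the dual $\PP^3$, and
$$
\dim\Pi_a=3+\frac{a(a+3)}2=4a+\binom{a-2}2.
$$
For integral $F$, let $\delta(F)$ be the difference between its arithmetic and geometric genera.
For $C\in V$, let $m_p$ be the multiplicity of $p$ in the divisor $C\cdot H$, and set
$$
\nu=\sum_{p\in C\cap F}m_p.
$$
Call $(C,H,F)\in V\times\Pi_a$ \emph{good} if $F$ is integral and $\delta(F)+\nu\leq a-3$.

\begin{lemma}\label{lem:rigid}
Let $(C,H,F)$ be good.
The geometric generic member of any arc in $X_{e+a}$ centred at $C+F$ is the sum of a member of $V$ and a plane curve of degree $a$.
\end{lemma}

\begin{proof}
Let $\widetilde F$ be the normalization of $F$.
We first show that
\begin{equation}\label{eq:three}
h^0\bigl(\widetilde F,\mathcal O(1)(D)\bigr)=3
\quad\text{for every effective divisor $D$ with $\deg D\leq\nu$}.
\end{equation}
The Serre dual bundle pushes forward to a subsheaf of $\omega_F(-1)=\mathcal O_F(a-4)$ of colength $\delta(F)+\deg D\leq a-3$.
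A subscheme of length at most $a-3$ imposes independent conditions on forms of degree $a-4$.
Hence $h^1=\binom{a-2}2-\delta(F)-\deg D$, and Riemann--Roch gives~\eqref{eq:three}.

After a base change, the components of the generic member of the arc are geometrically integral.
Take the component whose limit contains $F$, and let $\mathcal S$ be the normalization of its closure over $\C[[t]]$.
The special fibre of $\mathcal S$ is reduced.
It is either $F'$ or $F'+C'$, where $F'\to F$ is birational and $C'\cong C$.
Suppose that the generic fibre is not planar.

Let $w$ be an equation of $H$, and let $n\geq1$ be its order along $F'$.
If $w/t^n$ restricts to a linear form $l$ on $F'$, replace $w$ by $w-t^nl$, which has larger order.
This process stops, since otherwise its limit would be the equation of a plane containing the generic fibre.
We may therefore assume that $\phi=(w/t^n)|_{\widetilde F}$ is a rational section of $\mathcal O(1)$ that is not a linear form.
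Modulo $t$, the form $w$ is still an equation of $H$.

If $C'$ is absent, then $\phi$ has no poles, contrary to~\eqref{eq:three}.
Otherwise
$$
\dv w=nF'+R,\qquad \dv(w/t^n)=R-nC',
$$
with $R$ effective and horizontal.
We use Mumford's local intersection numbers on the normal surface $\mathcal S$.
Numerical pullbacks of effective divisors to a resolution are effective.
The second equality thus shows that the polar divisor of $\phi$ has degree at most $n(C'\cdot F')$.
The first gives
$$
n(C'\cdot F')_p\leq(C'\cdot\dv w)_p=m_p\qquad(p\in C'\cap F').
$$
So $\phi$ has at most $\nu$ poles, again contrary to~\eqref{eq:three}.

The generic fibre of $\mathcal S$ is therefore planar.
Its limit is planar too, and so equals $F$.
The residual cycle specializes to $C$, and it lies in $V$ by Lemma~\ref{lem:V}.
\end{proof}

\begin{lemma}\label{lem:codim}
The triples that are not good form a constructible set of codimension at least $a-2$ in $V\times\Pi_a$.
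\end{lemma}

\begin{proof}
The nonintegral plane curves have codimension $\min_{0<i<a}i(a-i)=a-1$.
Stratify the remaining triples by
$$
\delta=\delta(F),\qquad c=\#(C\cap F),\qquad \rho=\sum_{p\in C\cap H}(m_p-1).
$$
Then $\nu\leq c+\rho$.

Send $(C,H)$ to the pair $(C,C\cdot H)$ in the universal $e$-th symmetric product, which has dimension $3g-3+e$.
A point of a fibre is determined by $H$ and three further sections of the line bundle.
So the fibres have dimension at most $3+3(e-g+1)$.
These two dimensions add up to $4e+3$.
Hence prescribing $\rho$ imposes at least $\rho$ conditions on $(C,H)$.

Now fix $(C,H)$ and $c'=\min(c,a)$ points of $C\cap H$.
Consider an irreducible family of integral curves $F\subset H$ through these points, with $\delta$ fixed.
At a general member, its tangent space injects into the sections of the normal sheaf of $\widetilde F\to H$ modulo torsion.
This is the Arbarello--Cornalba lemma; see~\cite[Sec.~2]{CaporasoHarris}.
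That sheaf is contained in $\omega_{\widetilde F}(3)$, and the sections in question vanish at a preimage of each fixed point.
Since $c'<3a$, Riemann--Roch bounds the dimension of the family by
$$
3a+\binom{a-1}2-\delta-1-c'=\frac{a(a+3)}2-\delta-c'.
$$
The stratum thus has codimension at least $\rho+\delta+c'\geq\min(a,\delta+\nu)$.
If it contains a triple that is not good, this number is at least $a-2$.
\end{proof}

\subsection{An interval of cycle dimensions}

\begin{proposition}\label{prop:interval}
Let $g$ be as in Proposition~\ref{prop:forms}, and let $d=g+3+n$ with $n\geq0$.
If
$$
15+4n\leq q\leq15+\dim X_n,
$$
then the conclusions of Proposition~\ref{prop:detect} hold for $X=X_d$ and $m=4g-3$.
\end{proposition}

\begin{proof}
Let $a=0$ or $4\leq a\leq n$, and set $e=d-a\geq g+3$.
Let $B$ be a smooth projective model of $P_{g,e}$, with a regular $m$-form $\omega\neq0$.
Choose a projective resolution $Y_V$ of the closure of $V$ in $X_e$ on which the map $f$ to $B$ is a morphism.
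Shrink $V$ so that the resolution is an isomorphism over it.
Since $f$ is dominant, $f^*\omega\neq0$.
By Lemma~\ref{lem:type},
\begin{equation}\label{eq:onV}
f^*\omega\cap[V]\neq0\quad\text{in }H_*^{\mathrm{BM}}(V,\C).
\end{equation}
If $a=0$, then $V$ is open in $X_d$.
Proposition~\ref{prop:detect} applies with $q=4d-m=15+4n$.
This finishes the proof for $n\leq3$.

For $4\leq a\leq n$, let $Y=Y_V\times\Pi_a$, and let $j:Y\to X_d$ be given by addition of cycles.
Let $U\subset V\times\Pi_a$ be the complement of the closure of the triples that are not good.
A cycle $C+F$ in $j(U)$ determines its nonplanar component $C$, the curve $F$, and the plane of $F$.
Thus $j^{-1}(j(U))=U$, and $j$ is injective on $U$.
Since $j$ is proper, it maps $U$ homeomorphically onto an open subset of $j(Y)$.
By Lemma~\ref{lem:rigid}, every component of $X_d$ that meets $j(U)$ lies in $j(Y)$.
Hence $j(U)$ is open in $X_d$.

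For $0\leq i\leq a-3$, let $\Lambda\subset\Pi_a$ be the intersection of $i$ general very ample divisors.
Consider
$$
\xi=f^*\omega\cap[Y_V\times\Lambda].
$$
It has Hodge type $(-q,-q-m)$, where $q+m=\dim Y-i$.
By~\eqref{eq:onV} and the K\"unneth formula, $\xi$ is nonzero on $V\times\Pi_a$.
The complement of $U$ in this variety has codimension at least $a-2>i$.
So $\xi$ is nonzero on $U$, by Lemma~\ref{lem:type}.
Restricting $j_*\xi$ to the open set $j(U)$ shows that $j_*\xi\neq0$.

Proposition~\ref{prop:detect} therefore applies with
$$
q=4(d-a)+\dim\Pi_a-i-m=15+4n+\binom{a-2}2-i.
$$
As $i$ varies, $\binom{a-2}2-i$ takes every value from $\binom{a-3}2$ to $\binom{a-2}2$.
Letting $a$ run from $4$ to $n$ and using~\eqref{eq:dim} gives the whole interval.
\end{proof}

\section{Cycles of dimension at most fourteen}\label{sec:low}

In this section $G=\operatorname{PGL}_4$, with Lie algebra $\mathfrak g$, and $X=X_d$.
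Chow forms embed $X$ equivariantly in a projective space.
Let $X'\subset X$ be the closed set of cycles whose stabilizer has positive dimension.
Recall that a proper surjection induces a surjection on rational Chow groups.

\begin{lemma}\label{lem:free}
One has $\CH_q(X\setminus X')_\Q=0$ for $q\leq14$.
\end{lemma}

\begin{proof}
The group $G$ is the complement of a quartic in $\PP^{15}$, so the hyperplane class is torsion on $G$.
The projective bundle formula and localization give $\CH_q(G\times S)_\Q=0$ for every variety $S$ and every $q\leq14$.

Let $W\subset X\setminus X'$ be irreducible, locally closed and invariant.
Choose a subvariety $S\subset W$ of codimension $15$ that is transversal to the orbit at a general point.
Then $G\times S\to W$ is dominant and generically finite.
The largest open set over which it is finite is invariant, and its preimage has the form $G\times S'$.
This open set has no nonzero rational Chow classes of dimension at most $14$.
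Noetherian induction and localization finish the proof.
\end{proof}

\begin{lemma}\label{lem:fixed}
If $H\subset G$ is a connected algebraic subgroup of dimension one, then $\CH_*(X^H)_\Q$ is finite-dimensional.
\end{lemma}

\begin{proof}
Let $\xi\in\mathfrak{sl}_4$ span the Lie algebra of $H$.
Its Jordan blocks give $\C^4=\bigoplus_i\C[t]/(t^{n_i})$.
The commutative group $T=\prod_i(\C[t]/(t^{n_i}))^\times$ has finitely many orbits on $\PP^3$.
Its image in $G$ has dimension three and contains $H$.

Each component of an $H$-fixed cycle is $H$-stable.
It is thus either the closure of an $H$-orbit or fixed pointwise.
The orbit closures form finitely many $T$-orbits in the Chow varieties, each rational of dimension at most two.
Pointwise fixed curves lie in the projectivized eigenspaces of $\xi$, which have dimension at most two.
The cycles of a given degree in one of these form a projective space.

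By addition of cycles, $X^H$ is a finite union of images of products of projective spaces and smooth projective rational surfaces.
The motive of such a product is a finite sum of Tate motives, so its rational Chow groups are finite-dimensional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
We first show that $\CH_*(X')_\Q$ is finite-dimensional.
A stabilizer of positive dimension contains a copy of $\mathbb G_a$ or $\mathbb G_m$.
A maximal torus has only finitely many distinct stabilizers on $X$.
Hence there are finitely many one-dimensional tori such that every point fixed by some $\mathbb G_m$ is fixed by a conjugate of one of them.

Let $\Xi\subset\PP(\mathfrak g)$ consist of the nilpotent lines and the conjugates of the Lie algebras of these tori.
It is a finite union of $G$-orbits.
It is closed, because the boundary of a semisimple orbit in $\PP(\mathfrak g)$ consists of nilpotent lines.
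The incidence variety
$$
I=\{([\xi],Z)\in\Xi\times X:\ \xi\in\operatorname{Lie}\operatorname{Stab}(Z)\}
$$
is projective and maps onto $X'$.
Its part over an orbit in $\Xi$ is $G\times^NX^H$, where $H$ is as in Lemma~\ref{lem:fixed} and $N$ is its normalizer.

Let $R$ be a Borel subgroup of the identity component of $N$.
The map $G\times^RX^H\to G\times^NX^H$ is proper and surjective.
Embed $R$ in a Borel subgroup of $G$.
Homogeneous spaces of connected solvable groups have the form $\mathbb A^i\times\mathbb G_m^j$, so the Bruhat decomposition divides $G/R$ into finitely many pieces of this form.
The $R$-torsor $G\to G/R$ is trivial over each piece, because $R$ is an iterated extension of copies of $\mathbb G_a$ and $\mathbb G_m$.
Thus $G\times^RX^H$ is stratified by varieties $\mathbb A^i\times\mathbb G_m^j\times X^H$.
Their Chow groups are quotients of $\CH_*(X^H)$.
By Lemma~\ref{lem:fixed} and localization, $\CH_*(I)_\Q$ is finite-dimensional, and hence so is $\CH_*(X')_\Q$.

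Lemma~\ref{lem:free} now shows that $\CH_q(X)_\Q$ is finite-dimensional for $q\leq14$.
In particular it is countable.
So Lemma~\ref{lem:spread} applies to every family of $q$-cycles parametrized by a smooth projective curve $B$.
Both terms of the resulting decomposition annihilate the zero-cycles of degree zero on $B$, since these can be moved off any finite set.
The images of such zero-cycles generate $\Alg_q(X)$, which is therefore zero.
\end{proof}

\section{Applications to Chow varieties}\label{sec:applications}

\begin{proof}[Proof of Theorem~\ref{thm:chow}]
Part~(1) is Proposition~\ref{prop:interval} with $g=10$ and $n=d-13$.
Part~(3) is the case $g=101$, $n=0$.

For part~(2), apply the proposition with $g=d-3-n$ for each $0\leq n\leq d-3-g_0$.
Let $I_n$ be the interval of integers from $15+4n$ to $15+\dim X_n$.
Then
$$
I_0=\{15\},\quad I_1=\{19\},\quad I_2=\{23\},\quad I_3=\{27\},\quad I_4=\{31,32\},
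$$
and $I_5$ begins at $35$.
For $n\geq5$ we have $\dim X_n\geq4n+3$, so no integer lies between $I_n$ and $I_{n+1}$.
These intervals thus cover
$$
35\leq q\leq15+\dim X_{d-3-g_0}.
$$
The upper bound grows quadratically in $d$, so it exceeds $4d-37$ for large $d$.
Part~(1) covers the remaining values up to $Q_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
With $g=d-3-n$, Proposition~\ref{prop:interval} gives $b_k(X_d)\geq2$ for $k=2q+4g-3$ and $q\in I_n$.
These are all the odd integers with
$$
4d+15+4n\leq k\leq4d+15+2\dim X_n-4n.
$$
For $g=10$ this is the interval from $8d-37$ to $2Q_d+37$.
For $4\leq n\leq d-3-g_0$, the intervals begin at $4d+31$ and omit no odd integer, because $\dim X_n\geq4n+1$.
For large $d$ they reach beyond $8d-37$.
Finally, $n=0$ gives $q=15$ and $q+m=4d$, which is the stated Hodge type.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stable}]
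The kernel contains $\Alg_{15}(X_d)$, which has uncountable dimension by Theorem~\ref{thm:chow}.
If $\varphi$ is unbounded above, then $\varphi(d)\geq15$ for some $d\geq d_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} E. Arbarello and M. Cornalba, \emph{The Picard groups of the moduli spaces of curves}, Topology 26 (1987), 153--171.

\bibitem{ADKP} E. Arbarello, C. De Concini, V. Kac and C. Procesi, \emph{Moduli spaces of curves and representation theory}, Comm. Math. Phys. 117 (1988), 1--36.

\bibitem{BeilinsonSchechtman} A. Beilinson and V. Schechtman, \emph{Determinant bundles and Virasoro algebras}, Comm. Math. Phys. 118 (1988), 651--701.

\bibitem{BlochSrinivas} S. Bloch and V. Srinivas, \emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. 105 (1983), 1235--1253.

\bibitem{CaporasoHarris} L. Caporaso and J. Harris, \emph{Counting plane curves of any genus}, Invent. Math. 131 (1998), 345--392.

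\bibitem{ChenHuChow} Y. Chen and W. Hu, \emph{Chow groups of Chow varieties}, arXiv:2603.02244.

\bibitem{ChenHu} Y. Chen and W. Hu, \emph{Chow groups and odd homology of Chow varieties of space curves}, arXiv:2611.35779.

\bibitem{CornalbaHarris} M. Cornalba and J. Harris, \emph{Divisor classes associated to families of stable varieties, with applications to the moduli space of curves}, Ann. Sci. \'Ecole Norm. Sup. 21 (1988), 455--475.

\bibitem{DGT} C. Damiolini, A. Gibney and N. Tarasca, \emph{Conformal blocks from vertex algebras and their connections on $\Mb_{g,n}$}, Geom. Topol. 25 (2021); arXiv:1901.06981.

\bibitem{Deligne} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974), 5--77.

\bibitem{EH} D. Eisenbud and J. Harris, \emph{The dimension of the Chow variety of curves}, Compositio Math. 83 (1992), 291--310.

\bibitem{FP} G. Farkas and M. Popa, \emph{Effective divisors on $\Mb_g$, curves on $K3$ surfaces, and the slope conjecture}, J. Algebraic Geom. 14 (2005), 241--267.

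\bibitem{FV} G. Farkas and A. Verra, \emph{The classification of universal Jacobians over the moduli space of curves}, Comment. Math. Helv. 88 (2013), 587--611.

\bibitem{Hartshorne} R. Hartshorne, \emph{Algebraic Geometry}, Springer, 1977.

\bibitem{Hu} W. Hu, \emph{The multiplicative group action on singular varieties and Chow varieties}, J. Pure Appl. Algebra 225 (2021); arXiv:1911.04707.

\bibitem{Lazarsfeld} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry II}, Springer, 2004.

\bibitem{TUY} A. Tsuchiya, K. Ueno and Y. Yamada, \emph{Conformal field theory on universal family of stable curves with gauge symmetries}, Adv. Stud. Pure Math. 19 (1989), 459--566.

\bibitem{Yuan} X. Yuan, \emph{Arithmetic bigness and a uniform Bogomolov-type result}, arXiv:2108.05625.

\bibitem{YZ} X. Yuan and S.-W. Zhang, \emph{Adelic line bundles on quasi-projective varieties}, arXiv:2105.13587.

\bibitem{Zhang} S.-W. Zhang, \emph{Admissible pairing on a curve}, Invent. Math. 112 (1993), 171--193.

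\end{thebibliography}

\end{document}
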